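\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\URT}{\mathrm{URT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lA}{\mathtt{A}}
\newcommand{\lB}{\mathtt{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{The undirected repetition threshold for all alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An undirected repetition is a word $xyx'$, where $x$ is nonempty and $x'$ is either $x$ or its reversal. Its exponent is $|xyx'|/|xy|$. Currie and Mol conjectured that the threshold for avoiding undirected repetitions on $k$ letters is $(k-1)/(k-2)$ for every $k\geq 4$. They proved the lower bound, and they proved the upper bound for $k\leq 21$. For every $k\geq 22$, we construct an infinite word on $k$ letters in which no undirected repetition has exponent greater than $(k-1)/(k-2)$. This completes the proof of the conjecture. The words are obtained by attaching two modular counters to a binary word, and the proof requires no computer search.
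\end{abstract}

\section{Introduction}

The \emph{reversal} of a finite word $x$, written $x^R$, is the word $x$ read from right to left. An \emph{undirected repetition} is a word $xyx'$, where $x$ is nonempty and $x'\in\{x,x^R\}$. Its \emph{exponent} is $|xyx'|/|xy|$. The \emph{undirected repetition threshold} $\URT(k)$ is the infimum of the real numbers $\xi$ for which some infinite word on $k$ letters contains no undirected repetition of exponent at least $\xi$.

If only $x'=x$ is allowed, then the same definition gives the ordinary repetition threshold $\RT(k)$. Dejean~\cite{Dej72} conjectured its value, which is $k/(k-1)$ for $k\geq 5$. The proof was completed almost forty years later, and it combines Carpi's construction for large alphabets~\cite{Car07} with computer searches for the remaining ones~\cite{CR11,MC07,MO92,Pan84,Rao11}.

Currie and Mol~\cite{CM19,CM21} introduced the undirected threshold, and conjectured that
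\[
\URT(k)=\frac{k-1}{k-2}\qquad\text{for all $k\geq 4$.}
\]
They showed that $\URT(3)=7/4$, and obtained the following result.

\begin{theorem}[Currie and Mol~\cite{CM21}]\label{known}
We have $\URT(k)\geq (k-1)/(k-2)$ for every $k\geq 4$. Equality holds for $4\leq k\leq 21$.
\end{theorem}

\noindent
For large alphabets, Shur~\cite{Shu24} used entropy compression to show that undirected repetitions of exponent $1+1/d$ can be avoided on $d+O(1)$ letters. To our knowledge, the exact value of $\URT(k)$ has not been determined for any $k\geq 22$. We handle all of these alphabets.

\begin{theorem}\label{main}
For every $k\geq 22$, there is an infinite word on $k$ letters in which every undirected repetition has exponent at most $(k-1)/(k-2)$.
\end{theorem}

\noindent
Together with Theorem~\ref{known}, this settles the conjecture.

\begin{theorem}\label{threshold}
For every $k\geq 4$, we have $\URT(k)=(k-1)/(k-2)$.
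\end{theorem}

Our proof, especially for even $k$, resembles an argument that Currie, Mol, and Rampersad~\cite{CMR20} used to find the repetition threshold for binary rich words. Their extremal words are Rote words~\cite{Rot94}, which arise by running a counter modulo $2$ along a Sturmian word. A repetition of the Sturmian word survives only if the counter returns to its starting value, and continued fractions then bound the repetitions that survive. We run two counters, with moduli $\alpha$ and $\beta$, where $\alpha+\beta=k$. The first numbers the $\la$'s of a binary word, and the second numbers the $\lb$'s. Since both counters only move forward, no factor of length $3$ occurs in both directions. Since both must return to their starting values, a repeated factor that involves both counters has a long period.

Colouring a Sturmian word periodically in this way is the standard means of producing balanced words~\cite{Hub00}. Ordinary repetitions in such words were studied by Rampersad, Shallit, and Vandomme~\cite{RSV19}. The closest earlier construction is due to Dvo\v{r}\'akov\'a, Opo\v{c}ensk\'a, Pelantov\'a, and Shur~\cite{DOPS22}, who found balanced words whose ordinary critical exponent is $(k-1)/(k-2)$ for all even $k\geq 12$. Our words for even $k$ are of the same type as theirs, with the slope chosen so that reversed pairs of letters are also kept apart. For odd $k$, we replace the Sturmian word by a small perturbation of a periodic word. The perturbation is defined through the $2$-adic valuation, as is customary for Toeplitz words~\cite{JK69}.

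\section{A reduction theorem}\label{sec:reduction}

In this section, we describe a family of words on $k$ letters, and show that only one type of repetition in these words needs attention. Fix integers $\alpha$ and $\beta$ with $3\leq\alpha\leq\beta$ and $\alpha+\beta\geq 10$, and put
\[
k=\alpha+\beta,\qquad r=\beta-\alpha+2.
\]
We call a sequence of integers $(c_n)_{n\in\Z}$ \emph{admissible} if, for every $n$,
\begin{align}
c_{n+r}-c_n&\in\{\beta+1,\beta+2\},\label{adm1}\\
c_{n+r}-c_{n+1}&<\beta.\label{adm2}
\end{align}
These conditions imply that $c_{n+1}-c_n\geq 2$.

Given an admissible sequence, let \emph{block $n$} be the word $\lb(\la\lb)^{c_{n+1}-c_n-1}$, and concatenate the blocks in order. In the resulting bi-infinite word, the factors $\la\la$ and $\lb\lb\lb$ do not occur, and $\lb\lb$ occurs exactly where two blocks meet. We refer to the place where blocks $n-1$ and $n$ meet as \emph{cut $n$}. For $n<n'$, the blocks $n,\dots,n'-1$ have total length
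\begin{equation}\label{length}
2(c_{n'}-c_n)-(n'-n).
\end{equation}

Number the $\lb$'s of block $n$ from $c_n$ to $c_{n+1}-1$, and number its $\la$'s from $c_n-n$ to $c_{n+1}-n-2$. Then the $\lb$'s of the whole word are numbered consecutively, and so are the $\la$'s. We may index positions so that, in block $n$,
\begin{equation}\label{position}
\text{$\lb$ number $i$ is at position $2i-n$,\quad and\quad $\la$ number $i$ is at position $2i+n+1$.}
\end{equation}
Finally, replace $\la$ number $i$ by the letter $\lA_{i\bmod\alpha}$, and $\lb$ number $i$ by the letter $\lB_{i\bmod\beta}$. This gives a bi-infinite word $w$ on $k$ letters, which we call the word \emph{associated} with $(c_n)$. Its letters are of two \emph{kinds}, namely $\lA$-letters and $\lB$-letters.

The purpose of admissibility is to make the two kinds of letters recur at different rates.

\begin{lemma}\label{rates}
Let $(c_n)$ be admissible, with associated word $w$.
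\begin{enumerate}
\item No two terms of $(c_n)$ differ by $\beta$.
\item If $\lb$ number $i$ lies in block $n$, then $\lb$ number $i+\beta$ lies in block $n+r-1$ or $n+r$. Consecutive occurrences of a given $\lB$-letter in $w$ are at distance $k-2$ or $k-1$.
\item Consecutive occurrences of a given $\lA$-letter in $w$ are at distance $k+2$ or $k+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{adm2} and \eqref{adm1}, we have $c_{n+r-1}<c_n+\beta<c_{n+r}$ for every $n$, which gives (1).

If $c_n\leq i<c_{n+1}$, then the same inequalities give $c_{n+r-1}<i+\beta<c_{n+r+1}$. By \eqref{position}, the distance between the two $\lb$'s is $2\beta-r=k-2$ or $2\beta-r+1=k-1$. This proves (2).

For (3), put $c'_n=c_n-n$. This sequence is strictly increasing, and $c'_{n+r}-c'_n\in\{\alpha-1,\alpha\}$ by \eqref{adm1}. If $\la$ number $i$ lies in block $n$, then $c'_n\leq i<c'_{n+1}$, and hence
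\[
c'_{n+r}\leq i+\alpha<c'_{n+r+1}+1\leq c'_{n+r+2}.
\]
So $\la$ number $i+\alpha$ lies in block $n+r$ or $n+r+1$. By \eqref{position}, the distance is $2\alpha+r=k+2$ or $2\alpha+r+1=k+3$.
\end{proof}

An undirected repetition $xyx'$ has exponent at most $(k-1)/(k-2)$ if and only if $|xy|\geq(k-2)|x|$. The next lemma verifies this inequality in all but one situation.

\begin{lemma}\label{local}
Let $xyx'$ be an undirected repetition in $w$, and let $p=|xy|$. Then $p\geq (k-2)|x|$, except possibly when $x'=x$ and $x$ contains letters of both kinds.
\end{lemma}

\begin{proof}
If $|x|=1$, then the result follows from Lemma~\ref{rates}. So let $|x|\geq 2$. Three cases remain.
\begin{itemize}
\item \emph{$x'=x^R$, and $x$ has two letters of the same kind.} Erasing all letters of the other kind from $w$ leaves a periodic word in which the subscripts increase by $1$ at each step, modulo $\alpha$ or $\beta$. Since $\alpha,\beta\geq 3$, this word does not contain any of its factors of length at least $2$ in reverse. So this case does not occur.

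\item \emph{$x'=x^R$, and $x$ consists of one letter of each kind.} One of these letters reappears $p-1$ positions later, and the other reappears $p+1$ positions later. Suppose that $p<2(k-2)$. By Lemma~\ref{rates}(3), the distance for the $\lA$-letter is $k+2$ or $k+3$. So the distance for the $\lB$-letter lies between $k$ and $k+5$. As $k\geq 10$, this is greater than $k-1$ and less than $2(k-2)$, contrary to Lemma~\ref{rates}(2).

\item \emph{$x'=x$, and all letters of $x$ are of the same kind.} Then $x$ consists of the two $\lB$-letters on either side of some cut $n$, and $x'$ consists of those on either side of some cut $n'>n$. The difference $c_{n'}-c_n$ is a multiple of $\beta$, so it is at least $2\beta$ by Lemma~\ref{rates}(1). Hence $p\geq 2(k-2)$ by Lemma~\ref{rates}(2).\qedhere
\end{itemize}
\end{proof}

We now turn to the exception. A \emph{match} is a pair of distinct occurrences in $w$ of a factor $x$ that contains letters of both kinds. The match \emph{crosses cut $n$} if the earlier occurrence contains the letters on both sides of this cut. The cuts crossed by a match are consecutive. If there are $v$ of them, then the earlier occurrence lies within $v+1$ consecutive blocks.

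\begin{lemma}\label{match}
Consider a match of a factor $x$. There are integers $j\geq 1$, $h\geq 1$, $d\geq 0$, and $q$ with
\begin{equation}\label{params}
2j=h\alpha+d,\qquad q=rj-d,
\end{equation}
such that the following statements hold.
\begin{enumerate}
\item The two occurrences are at distance at least $(k-2)j$.
\item If the match crosses cut $n$, then $c_{n+q}=c_n+j\beta$.
\item If the earlier occurrence lies within block $n$, then $|x|\leq 2M-1$, where
\[
M=\min\{\,c_{n+q+1}-j\beta-c_n,\ \ c_{n+1}+j\beta-c_{n+q}\,\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The two occurrences have the same pattern of $\la$'s and $\lb$'s, so their cuts are in the same places. In passing from the earlier occurrence to the later one, all block numbers therefore increase by the same amount $q$. Likewise, the numbers of all the $\lb$'s increase by the same positive multiple $j\beta$ of $\beta$. This gives (2).

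By $j$ applications of Lemma~\ref{rates}(2), we have $q=rj-d$ for some $d$ with $0\leq d\leq j$. By \eqref{position}, the occurrences are at distance $2j\beta-q=(k-2)j+d$, which gives (1). The numbers of the $\la$'s increase by
\[
j\beta-q=j\alpha-(2j-d),
\]
and this is a multiple of $\alpha$ because $x$ contains an $\lA$-letter. Since $2j-d>0$, we have $2j-d=h\alpha$ for some $h\geq 1$.

For (3), recall that each $\la$ lies between two $\lb$'s of its own block. So we may extend both occurrences within their blocks until they begin and end with $\lB$-letters. If $\lb$ number $i$ lies in the earlier occurrence, then $c_n\leq i<c_{n+1}$ and $c_{n+q}\leq i+j\beta<c_{n+q+1}$. At most $M$ integers $i$ satisfy both conditions, so $|x|\leq 2M-1$.
\end{proof}

From here on, the letters $x$, $j$, $h$, $d$, and $q$ always have the meaning given to them in Lemma~\ref{match}. Combining Lemma~\ref{local} with Lemma~\ref{match}(1), we obtain the reduction that we will use.

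\begin{theorem}\label{reduction}
Let $w$ be associated with an admissible sequence. If every match in $w$ satisfies $|x|\leq j$, then every undirected repetition in $w$ has exponent at most $(k-1)/(k-2)$.
\end{theorem}

\section{Alphabets of even size}\label{sec:even}

In this section, we let $\alpha=\beta\geq 11$, so that $k=2\alpha$ and $r=2$. Let $\varphi=(1+\sqrt5)/2$, and define
\[
c_n=\lfloor n\theta\rfloor,\qquad\text{where}\qquad
\theta=\begin{cases}
\alpha/2+\varphi^{-1}, &\text{if $\alpha$ is even;}\\
(\alpha+1)/2+\varphi^{-2}, &\text{if $\alpha$ is odd.}
\end{cases}
\]
The underlying word on $\{\la,\lb\}$ is then Sturmian. We have $\alpha+1<2\theta<\alpha+1.77$, which gives \eqref{adm1}. We also have $c_{n+2}-c_{n+1}<\theta+1<\alpha$, which gives \eqref{adm2}. So $(c_n)$ is admissible.

Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers, and let $\|\cdot\|$ denote the distance to the nearest integer. Since $\varphi^{-1}=\varphi-1$ and $\varphi^{-2}=2-\varphi$, we have $\theta\equiv\pm\varphi\pmod 1$. We may therefore apply two standard facts about the golden ratio, namely the best approximation property of its convergents and the three-distance theorem (see~\cite[Chapter~2]{AS03}).
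\begin{itemize}
\item If $t\geq 2$ and $1\leq h<F_{t+1}$, then $\|h\theta\|\geq\varphi^{-t}$.
\item If $t\geq 3$, then any $F_t$ consecutive multiples of $\theta$ divide the circle $\mathbb{R}/\Z$ into arcs of length at most $\varphi^{2-t}$.
\end{itemize}

\begin{lemma}\label{even}
Every match in the word associated with $(\lfloor n\theta\rfloor)_{n\in\Z}$ satisfies $|x|\leq j$.
\end{lemma}

\begin{proof}
By \eqref{params}, we have $q=h\alpha$ and $j\geq h\alpha/2$. Put
\[
D=q\theta-j\alpha=\alpha(h\theta-j),
\]
and choose $t\geq 2$ with $F_t\leq h<F_{t+1}$. Then $|D|\geq\alpha\varphi^{-t}$.

First suppose that the match crosses no cut. The two quantities whose minimum is $M$ in Lemma~\ref{match}(3) are less than $\theta+1+D$ and $\theta+1-D$, respectively. Hence
\[
|x|<2\theta+1-2|D|<\alpha+2.77-2|D|.
\]
We use the assumption $\alpha\geq 11$ in each of the following cases.
\begin{itemize}
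\item $h=1$: Here $|D|>0.381\alpha$, so $|x|<0.238\alpha+2.77<\alpha/2\leq j$.
\item $h=2$: Here $|D|>0.236\alpha>2$, so $|x|<\alpha\leq j$.
\item $h\geq 3$: Here $|x|<\alpha+2.77<3\alpha/2\leq j$.
\end{itemize}

Now suppose that the match crosses $v\geq 1$ cuts. For each such cut $n$, Lemma~\ref{match}(2) gives $\lfloor n\theta+D\rfloor=\lfloor n\theta\rfloor$. It follows that $|D|<1$, and that $v$ consecutive multiples of $\theta$ all miss a fixed arc of length $|D|$ in $\mathbb{R}/\Z$. Since $\alpha>\varphi^4$, we have $|D|>\varphi^{4-t}$. Thus $t\geq 5$, and the second fact above shows that $v<F_{t-2}$. Consequently,
\[
2(v+1)\leq 2F_{t-2}\leq F_t\leq h.
\]
The earlier occurrence lies within $v+1\geq 2$ blocks, so \eqref{length} gives
\[
|x|<2\big((v+1)\theta+1\big)-(v+1)\leq h\theta=j+D/\alpha<j+1.
\]
As $|x|$ is an integer, we have $|x|\leq j$.
\end{proof}

\section{Alphabets of odd size}\label{sec:odd}

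In this section, we let $\alpha\geq 11$ and $\beta=\alpha+1$, so that $k=2\alpha+1$ and $r=3$. We proceed in two stages. We first confine each $c_n$ to a set of one or two integers, in a periodic fashion. This alone controls the matches that cross at most two cuts. We then use the remaining freedom to break up the longer matches.

Define odd integers $\ell_0,\ell_1,\ell_2$ as follows.
\begin{itemize}
\item If $\alpha$ is even, then let $\ell_0=3$, and let $\ell_1\leq\ell_2$ be the odd integers with $\ell_1+\ell_2=\alpha-2$ and $\ell_2-\ell_1\leq 2$. Note that $5\leq\ell_1\leq\ell_2\leq\alpha/2$.
\item If $\alpha$ is odd, then write $\alpha=2\lambda+\eta$, where $\lambda$ is odd and $\eta=\pm1$. Let $\ell_0=\lambda-2\eta$ and $\ell_1=\ell_2=\lambda+2\eta$. Note that $\lambda\geq 5$, and that $\lambda\geq 7$ and $\alpha\geq 13$ when $\eta=-1$.
\end{itemize}
Extend $(\ell_n)$ to all $n\in\Z$ with period $3$. Put $L=\ell_0+\ell_1+\ell_2$ and $m=(L+1)/2$. Then $L=\alpha+1$ when $\alpha$ is even, and $L=3\lambda+2\eta=(3\alpha+\eta)/2$ when $\alpha$ is odd. The following properties can be read off from these formulas.

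\begin{observation}\label{numbers}
The sequence $(\ell_n)$ is not constant, and $3\leq\ell_n<L/2$ for all $n$. We have $\alpha<L<2\alpha$, $\gcd(L,\alpha)=1$, $m\geq 7$, and $4/3\leq\beta/m<2$. If $\alpha$ is odd, then $\beta/m=4/3$ when $\eta=1$, and $\beta/m\leq 7/5$ when $\eta=-1$.
\end{observation}

Define $\sigma_n$ by $\sigma_0=0$ and $\sigma_{n+1}=\sigma_n+\ell_n$, and let $s_n=(\sigma_n+n)/2$. Each $s_n$ is an integer, and
\[
s_{n+1}-s_n=(\ell_n+1)/2\geq 2,\qquad s_{n+3}=s_n+m+1.
\]
Next, partition $\Z$ into the \emph{cells}
\[
I_s=\{\,i\in\Z : s\beta/m\leq i<(s+1)\beta/m\,\},\qquad s\in\Z.
\]
We have $I_{s+m}=I_s+\beta$. Since $4/3\leq\beta/m<2$, every cell has one or two elements, and at least one of any three consecutive cells has two. In particular, $I_{-1}=\{-1\}$ and $I_0=\{0,1\}$. Also,
\begin{equation}\label{cells}
i'-i<(s'-s+1)\,\beta/m\qquad\text{whenever $i\in I_s$ and $i'\in I_{s'}$.}
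\end{equation}

We will take $c_n$ from the cell $I_{s_n}$. Write $n=3\tau+\rho$ with $\rho\in\{0,1,2\}$, so that $s_n\equiv\tau+s_\rho\pmod m$. Put
\[
\gamma_n=\left\lfloor\frac{\tau+s_\rho}{m}\right\rfloor,\qquad
\varepsilon_n=\begin{cases}
\lfloor\gamma_n/\alpha\rfloor, &\text{if $\rho=0$;}\\
\lfloor\gamma_n/(2\alpha)\rfloor, &\text{if $\rho=1$;}\\
\lfloor\gamma_n/(2^{\nu(\gamma_n)+2}\alpha)\rfloor, &\text{if $\rho=2$.}
\end{cases}
\]
Here $\nu$ is the $2$-adic valuation, with the convention that $\nu(0)=0$. Finally, define
\[
c_n=\begin{cases}
\min I_{s_n}, &\text{if $\varepsilon_n$ is even;}\\
\max I_{s_n}, &\text{if $\varepsilon_n$ is odd.}
\end{cases}
\]

\begin{lemma}\label{oddadm}
The sequence $(c_n)$ is admissible.
\end{lemma}

\begin{proof}
The integer $c_{n+3}-\beta$ lies in $I_{s_n+1}$. Since $s_n+1<s_{n+1}$, it is less than $c_{n+1}$, which gives \eqref{adm2}.

For \eqref{adm1}, first suppose that $\gamma_{n+3}=\gamma_n$. Then $\varepsilon_{n+3}=\varepsilon_n$, so $c_n$ and $c_{n+3}-\beta$ are the least elements of two adjacent cells, or the greatest elements of two adjacent cells. Their difference is the size of one of these cells, which is $1$ or $2$. If instead $\gamma_{n+3}\neq\gamma_n$, then $s_n\equiv-1\pmod m$, so $c_n$ is the only element of its cell. Every element of the next cell is then equal to $c_n+1$ or $c_n+2$.
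\end{proof}

For the rest of the section, we consider matches in the word associated with this sequence. We first restate Lemma~\ref{match} in terms of the sums $\sigma_n$.

\begin{lemma}\label{sums}
\begin{enumerate}
\item If a match crosses cut $n$, then $\sigma_n-\sigma_{n-d}=h\alpha$.
\item Suppose that the earlier occurrence of a match lies within block $n$. Define $u$ by
\[
2u-1=\min\{\,h\alpha-(\sigma_n-\sigma_{n-d+1}),\ \ (\sigma_{n+1}-\sigma_{n-d})-h\alpha\,\}.
\]
Then $u$ is a positive integer, and $M<(u+1)\beta/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q=3j-d$, we have $s_{n+q}=s_{n-d}+j(m+1)$, and so
\[
c_{n+q}-j\beta\in I_{s_{n-d}+j}\qquad\text{for every $n$.}
\]
If the match crosses cut $n$, then Lemma~\ref{match}(2) gives $s_n=s_{n-d}+j$. Doubling this equation, we find $\sigma_n-\sigma_{n-d}=2j-d=h\alpha$.

For (2), put $u_1=s_{n-d+1}+j-s_n$ and $u_2=s_{n+1}-s_{n-d}-j$. By \eqref{cells}, the two quantities whose minimum is $M$ are less than $(u_1+1)\beta/m$ and $(u_2+1)\beta/m$, respectively. Using $2j-d=h\alpha$, we find
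\[
2u_1-1=h\alpha-(\sigma_n-\sigma_{n-d+1}),\qquad 2u_2-1=(\sigma_{n+1}-\sigma_{n-d})-h\alpha.
\]
So $u=\min\{u_1,u_2\}$, and $M<(u+1)\beta/m$. Since $2\leq|x|\leq 2M-1$ and $\beta/m<2$, we must have $u\geq 1$.
\end{proof}

In particular, in the situation of part (2), some $d+1$ consecutive terms of $(\ell_n)$ have sum greater than $h\alpha$. If $d\geq 1$, then also some $d-1$ consecutive terms have sum less than $h\alpha$. We now treat matches according to the number of cuts that they cross. Throughout, we use the fact that $d\equiv h\alpha\pmod 2$.

\begin{lemma}\label{zero}
If a match crosses no cut, then $|x|\leq j$.
\end{lemma}

\begin{proof}
Let $u$ be as in Lemma~\ref{sums}(2). We consider four cases.

\smallskip
\noindent\emph{$h=1$ and $\alpha$ is even.} Each $\ell_n$ is less than $\alpha$, and any three consecutive terms have sum $\alpha+1$. As $d$ is even, this forces $d=2$ and $u=1$. Hence $M\leq 3$, and $|x|\leq 5\leq\alpha/2+1=j$.

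\smallskip
\noindent\emph{$h=1$ and $\alpha$ is odd.} As $d$ is odd and $L>\alpha$, we have $d\in\{1,3\}$. The sum of two consecutive terms of $(\ell_n)$ is $\alpha-\eta$ or $\alpha+3\eta$, so $2u-1\leq 3$ for either value of $d$. Thus $M<3\beta/m$, while $j\geq(\alpha+1)/2$. If $\eta=1$, then $M\leq 3$ and $|x|\leq 5<j$. If $\eta=-1$, then $M\leq 4$ and $|x|\leq 7\leq j$, since $\alpha\geq 13$.

\smallskip
In the other two cases, we bound $|x|$ by the length of the block that contains its earlier occurrence. By \eqref{length} and \eqref{cells}, the length of block $n$ is an odd integer less than $(\ell_n+3)\beta/m-1$.

\smallskip
\noindent\emph{$h\geq 2$ and $\alpha$ is even.} Every block has odd length less than $2(\alpha/2+3)-1=\alpha+5$, so $|x|\leq\alpha+3$. If $h\geq 3$, then $j\geq 3\alpha/2>\alpha+3$. If $h=2$, then $d$ is even, and any five consecutive terms of $(\ell_n)$ have sum at most $2L-3<2\alpha$. Hence $d\geq 6$, and $j\geq\alpha+3$.

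\smallskip
\noindent\emph{$h\geq 2$ and $\alpha$ is odd.} Here $\ell_n\leq\lambda+2$. So every block has length less than $(2\alpha+15)/3$ if $\eta=1$, and less than $0.7\alpha+6.7$ if $\eta=-1$. Both bounds are at most $\alpha+3$, so $|x|\leq\alpha+2$. If $h\geq 3$, then $j\geq 3\alpha/2>\alpha+2$. If $h=2$, then $d$ is even and $L<2\alpha$. Hence $d\geq 4$, and $j\geq\alpha+2$.
\end{proof}

\begin{lemma}\label{few}
If a match crosses one or two cuts, then $|x|\leq j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sums}(1), the integer $h\alpha$ is a sum of $d$ consecutive terms of $(\ell_n)$.

First suppose that $h\geq 4$. Then $h\alpha>2L$, so $d>6$ and $j>2\alpha+3$. The earlier occurrence lies within three blocks. By \eqref{length} and \eqref{adm1}, their total length is at most $2(\beta+2)-3=2\alpha+3$, so $|x|\leq j$.

Now suppose that $h\leq 3$. Every sum of consecutive terms of $(\ell_n)$ is congruent modulo $L$ to $0$ or to $\pm\ell_i$ for some $i$. Recall that $3\leq \ell_i<L/2$.

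If $\alpha$ is odd, then $\alpha$, $2\alpha$, and $3\alpha$ are congruent modulo $L$ to $-(\lambda+\eta)$, $\lambda$, and $-\eta$, respectively. The numbers $\lambda+\eta$, $\lambda$, and $1$ lie strictly between $0$ and $L/2$, and none of them equals $\lambda\pm2$. So this case does not occur.

If $\alpha$ is even, then $h\alpha\equiv-h\pmod L$, which forces $h=3$. Every cut $n$ crossed by the match then satisfies $\sigma_n-\sigma_{n-d}=3L-3$. Since $3\leq\ell_i<L/2$ for all $i$, this gives $d=8$ and $\ell_n=3$, so that $n\equiv0\pmod 3$. Thus the match crosses just one cut $n$, and $j=3\alpha/2+4$. We have
\[
s_{n+1}-s_{n-1}=(\ell_{n-1}+\ell_n+2)/2\leq\alpha/4+5/2,
\]
so $c_{n+1}-c_{n-1}\leq\alpha/2+6$ by \eqref{cells}. By \eqref{length}, we obtain $|x|\leq\alpha+10$, and this is at most $j$ because $\alpha\geq 12$.
\end{proof}

The numbers $\varepsilon_n$ have so far played no part beyond Lemma~\ref{oddadm}. They were chosen to deal with the last type of match.

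\begin{lemma}\label{many}
If a match crosses at least three cuts, then $|x|\leq j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sums}(1), we have $\sigma_n-\sigma_{n-d}=h\alpha$ for three consecutive values of $n$. The left side has period $3$ in $n$, so the equation holds for all $n$, and hence $\ell_n=\ell_{n-d}$ for all $n$. Since $(\ell_n)$ is not constant, we have $d=3N$ for some integer $N$. Then $NL=h\alpha$, and since $\gcd(L,\alpha)=1$, we may write
\[
N=2^e\alpha f,\qquad\text{where $e\geq 0$, and $f\geq 1$ is odd.}
\]
By \eqref{params}, we have $j=(m+1)N\geq 2^e(m+1)\alpha$ and $q=3mN$. It follows that, for all $n$,
\[
n+q\equiv n\pmod 3,\qquad \gamma_{n+q}=\gamma_n+N,\qquad I_{s_{n+q}}=I_{s_n}+j\beta.
\]
Call cut $n$ \emph{forbidden} if $I_{s_n}$ has two elements and $\varepsilon_{n+q}-\varepsilon_n$ is odd. For such a cut we have $c_{n+q}\neq c_n+j\beta$, so the match does not cross it, by Lemma~\ref{match}(2). We show that forbidden cuts are frequent.

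Suppose that $e=0$. For every $n\equiv 0\pmod 3$, we have $\varepsilon_{n+q}-\varepsilon_n=f$. Since $s_{3\tau}\equiv\tau\pmod m$, the cell $I_{s_{3\tau}}$ has two elements for at least one of any three consecutive values of $\tau$. So the earlier occurrence lies within nine consecutive blocks. Any three consecutive blocks have total length at most $2\alpha+3$, and hence
\[
|x|\leq 3(2\alpha+3)\leq 8\alpha\leq(m+1)\alpha\leq j.
\]

Suppose that $e\geq 1$. Consider the following set of integers $n$.
\begin{itemize}
\item If $e=1$, take all $n$ with $n\equiv1\pmod3$ and $s_n\equiv 0\pmod m$.
\item If $e\geq 2$, take all $n$ with $n\equiv2\pmod3$, $s_n\equiv 0\pmod m$, and $\gamma_n\equiv 2^{e-2}\pmod{2^{e-1}}$. For these $n$, we have $\nu(\gamma_n+N)=\nu(\gamma_n)=e-2$.
\end{itemize}
For each $n$ in the set, the cell $I_{s_n}$ has two elements and $\varepsilon_{n+q}-\varepsilon_n=f$, so cut $n$ is forbidden. In both cases, the set is an arithmetic progression with difference $3m\cdot2^{e-1}$. Therefore the earlier occurrence lies between cuts $n$ and $n'=n+3m\cdot 2^{e-1}$ for some $n$. We have $s_{n'}-s_n=2^{e-1}(m+1)m$, and so $c_{n'}-c_n\leq 2^{e-1}(m+1)\beta+1$. By \eqref{length},
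\begin{align*}
|x|&\leq 2^e(m+1)(\alpha+1)+2-3m\cdot2^{e-1}\\
&=2^e(m+1)\alpha+2-2^{e-1}(m-2)\\
&\leq 2^e(m+1)\alpha\leq j.\qedhere
\end{align*}
\end{proof}

It remains only to assemble the two constructions.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k\geq 22$, and put $\alpha=\lfloor k/2\rfloor\geq 11$ and $\beta=k-\alpha$. If $k$ is even, then let $w$ be associated with the admissible sequence of Section~\ref{sec:even}. If $k$ is odd, then let $w$ be associated with the admissible sequence of Lemma~\ref{oddadm}. Every match in $w$ sat\-is\-fies $|x|\leq j$, by Lemma~\ref{even} in the first case, and by Lemmas~\ref{zero}, \ref{few}, and~\ref{many} in the second. By Theorem~\ref{reduction}, any right-infinite suffix of $w$ has the required property.
\end{proof}

Theorem~\ref{main} gives $\URT(k)\leq(k-1)/(k-2)$ for all $k\geq 22$, and so Theorem~\ref{threshold} follows from Theorem~\ref{known}.

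\section{Future prospects}

For $4\leq k\leq 21$, Theorem~\ref{threshold} rests on the computer-assisted constructions of Currie and Mol. Our estimates need $\alpha\geq 11$, and we do not know how small an alphabet can be handled with two counters. It would also be interesting to count the words of length $n$ on $k$ letters in which every undirected repetition has exponent at most $(k-1)/(k-2)$. In particular, does their number grow exponentially for every $k\geq 4$?

\end{document}
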